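# Microsheaves on Weinstein manifolds without the h-principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shende constructed a co/sheaf of categories on the skeleton of a Weinstein manifold. Using Gromov's parametric h-principle, he proved that it depends only on the homotopy class of a section of the Lagrangian Grassmannian of the stable symplectic normal bundle. We prove this theorem, including the uniqueness of the comparison equivalence, with no h-principle. Suitably normalized, contact embeddings solve a quadratic equation, and any two are joined by a rotation.

## 1. Introduction

Let $(W,\lambda)$ be a Weinstein domain with skeleton $\Lambda$. Shende [Sh] embeds the contactization of $W$ in $\mathbb R^{2n+1}\subset S^*\mathbb R^{n+1}$ and thickens $\Lambda$ along a Lagrangian subbundle $\sigma$ of the symplectic normal bundle. He then takes microsheaves on the thickening and restricts them to $\Lambda$. His theorem says that the result depends only on the stable homotopy class of $\sigma$.

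**Previous work.** The proof in [Sh] has three inputs:

1. Gromov's parametric h-principle for contact embeddings ([Gr], [EM, 12.3.1]), together with the connectivity of Stiefel manifolds;
2. the contact neighbourhood theorem, in families;
3. the invariance of microsheaves under stabilization and contact transformations [KS].

Nadler and Shende [NS] extended the construction to general contact manifolds and Maslov data. Their treatment also rests on the h-principle, as do later accounts such as [CKNS] and [GKLW]. I know of no earlier proof that avoids it.

**What is new.** The theorem is Shende's. Our contribution is to remove the first and deepest input.

A contact embedding of $(V,\alpha)$ in $S^*\mathbb R^m$ has a unique lift $\phi=(x,\eta):V\to T^*\mathbb R^m$ with $\eta\cdot dx=\alpha$. The left side of this equation is quadratic in $\phi$ and additive under direct sums. So if $\phi$ and $\psi$ are solutions, then so is

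$$(\cos t\cdot\phi,\ \sin t\cdot\psi). \tag{1}$$

This formula gives the required isotopy and all higher homotopies at once (Lemma 1). No formal solution is ever deformed to a genuine one.

A reader who grants inputs 2 and 3, as [Sh] does, needs nothing beyond Lemma 1. To make the proof complete, we also replace those inputs by short direct arguments (Lemmas 2–4 and the appendix). The only microlocal results taken on trust are textbook statements from Chapters 4–6 of [KS], which are stated where they are used. The h-principle also produces embeddings of small codimension. Formula (1) does not, and the theorem does not need them.

**Sources of the ideas.** Formula (1) is the classical contraction of the infinite Stiefel manifold, and is also familiar for isometric immersions [Gr]. Embedding a manifold by the graph of a 1-form is classical; see [Fr] for a recent use with Liouville manifolds. Lemma 2 uses Moser's method. Lemma 3 is the usual contact isotopy extension, written explicitly. Lemma 4 is standard, and the appendix specializes an argument of Guillermou, Kashiwara and Schapira [GKS].

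## 2. Definitions and statement

Fix a manifold $V$ with a contact form $\alpha$, and a compact subset $\Lambda\subset V$. The case of [Sh] is $V=\operatorname{int}W\times\mathbb R$ with $\alpha=\lambda+dz$ and $\Lambda$ the skeleton. Contact embeddings preserve co-orientations.

All geometric objects are germs along $\Lambda$, so we shrink domains freely. A *family* over a cube $B=[0,1]^d$ is smooth and defined for parameters in a neighbourhood of $B$. Recall that a smooth map which is injective on a compact set, and immersive at its points, embeds a neighbourhood of that set.

### Microsheaves

Let $D(M)$ be the stable $\infty$-category of sheaves on a manifold $M$. The coefficients lie in any compactly generated stable symmetric monoidal category with unit $\mathbf k$, for example complexes of modules or spectra. As in [Sh] and [NS], results of [KS] are used in this generality; see [RS] and [JT, §2].

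Write $SS(F)\subset T^*M$ for the microsupport of $F$, and $ss(F)\subset S^*M$ for its set of rays. For $Z\subset S^*M$, let $\mu sh_Z$ be the sheafification, among all stable categories, of

$$\Omega\longmapsto \{F: ss(F)\cap\Omega\subset Z\}\,/\,\{F: ss(F)\cap\Omega=\emptyset\}. \tag{2}$$

This is the sheaf of [Sh] away from the zero section. Its restriction to a subset depends only on the germ of $Z$ along that subset.

The cosheaf of [Sh] is obtained by passing to left adjoints of the restriction functors. An equivalence of sheaves therefore gives an equivalence of cosheaves, and we discuss only sheaves.

### Embeddings

On $T^*\mathbb R^m=\mathbb R^{2m}$ put $\theta=\eta\cdot dx$ and $\omega=d\theta$. Let $E$ be a manifold with a nowhere vanishing 1-form $\beta$. An *exact embedding* of $(E,\beta)$ is a map $e=(x,\eta):E\to T^*\mathbb R^m$ such that

- $e^*\theta=\beta$, which forces $\eta\neq0$; and
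- the induced map to $S^*\mathbb R^m$, also written $e$, is an embedding.

Exact embeddings of $(V,\alpha)$ are the same thing as contact embeddings $V\to S^*\mathbb R^m$, since one can rescale the covector. They include the embeddings into $\mathbb R^{2m-1}\subset S^*\mathbb R^m$ used in [Sh].

The *cone* of $e$ is the image of $\hat e(w,r)=(x(w),r\eta(w))$, $r>0$. Near any compact subset of $e(E)$, take the nearest-point retraction onto $e(E)$ in $S^*\mathbb R^m=\mathbb R^m\times S^{m-1}$. Extending it homogeneously gives a retraction $\rho$ of a conic neighbourhood onto the cone. It depends smoothly on parameters.

### The stable normal bundle

Let $\Sigma$ be the tangent bundle of $(V\times\mathbb R_{>0},d(r\alpha))$ along $r=1$. It is the sum of $\xi=\ker\alpha$ and a trivial symplectic plane. For a contact embedding $\phi=(x,\eta)$, the derivative of $\hat\phi$ is a fibrewise linear symplectic injection $j_\phi:\Sigma\to\mathbb R^{2m}$. The symplectic normal bundle is

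$$\nu_\phi=j_\phi(\Sigma)^{\omega}=\{(q,p):\ \eta\cdot q=0,\ \ p\cdot dx-q\cdot d\eta=0\}. \tag{3}$$

*Stabilization* replaces $\phi$ by $\phi\oplus0:V\to T^*\mathbb R^m\times T^*\mathbb R^n$. It replaces a Lagrangian subbundle $\sigma\subset\nu_\phi$ by $\sigma\oplus\mathbb R^n$, where $\mathbb R^n$ is the zero section.

After stabilization, any family $j_b$ of linear symplectic injections of $\Sigma$ is contracted by $(\cos t\cdot j_b,\sin t\cdot j')$, with $j'$ fixed. So the complements $j(\Sigma)^\omega$ are all stably identified, canonically up to homotopy. This defines the stable normal bundle $-\xi$.

Call a section of its Lagrangian Grassmannian a *stable polarization*. It is represented by a pair $(j,\sigma)$ with $\sigma\subset j(\Sigma)^\omega$ Lagrangian. A homotopy is represented, after stabilization, by a path $(j_t,\sigma_t)$. The contraction above and homotopy lifting give:

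> $(*)$ In representing a homotopy of stable polarizations, we may prescribe the path $j_t$ between its given ends arbitrarily, at the cost of further stabilization. The same holds for families over a cube, relative to its boundary.

In [Sh] the path $j_t$ is the derivative of an isotopy. By $(*)$, this gives the same notion of homotopy.

### Thickenings

Let $\sigma\subset\nu_\phi$ be a Lagrangian subbundle, with projection $\pi:\sigma\to V$ and tautological map $u=(q,p):\sigma\to\mathbb R^{2m}$. Write $O_2$ for a function or form on $\sigma$ whose coefficients vanish to second order along the zero section.

A *thickening* of $(\phi,\sigma)$ is a map $e$ from a neighbourhood of the zero section of $\sigma$ to $T^*\mathbb R^m$ such that

$$e=\phi+u+O_2,\qquad e^*\theta=\pi^*\alpha. \tag{4}$$

Since $\sigma\cap j_\phi(\Sigma)=0$, the first condition alone makes the induced map to $S^*\mathbb R^m$ an embedding near $\Lambda$.

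The Lagrangian disc bundles of [Sh] are of this form. Indeed, the ambient contact form restricts on such a bundle to a positive multiple of $\pi^*\alpha$, and rescaling the covector gives the second condition. The fibre directions then lie in the kernel of $\hat e^*\omega=d(r\pi^*\alpha)$. So the fibre derivative identifies the bundle with a Lagrangian subbundle of $\nu_\phi$, which gives the first condition.

Shende's sheaf of categories on $\Lambda$ is

$$\mu(e)=(\phi|_\Lambda)^{-1}\,\mu sh_{e(\pi^{-1}\Lambda)} .$$

A thickening is stabilized by taking its product with the zero section $\mathbb R^n\subset T^*\mathbb R^n$.

**Theorem.**

**(a)** *Contact embeddings $\phi$ exist, and every pair $(\phi,\sigma)$ has a thickening.*

**(b)** *For $i=0,1$, let $e_i$ be a thickening of $(\phi_i,\sigma_i)$ in $T^*\mathbb R^{m_i}$. If $\sigma_0$ and $\sigma_1$ define homotopic stable polarizations, then $\mu(e_0)\simeq\mu(e_1)$.*

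**(c)** *A homotopy of stable polarizations determines such an equivalence. Up to isomorphism, it depends only on the class of the homotopy relative to its ends.*

Part (b) is the main theorem of [Sh]. Part (c) makes precise the uniqueness asserted at the end of the proof there. Its version for higher homotopies is also proved in §4.

## 3. Four lemmas

Let $B$ be a cube and $A\subset B$ a closed subset, possibly empty. Put $l=2\dim V+1$.

**Lemma 1 (embeddings).** *There is a contact embedding $\psi:V\to T^*\mathbb R^l$. If $\phi_b:V\to T^*\mathbb R^m$ is a family of contact embeddings given for $b$ near $A$, then there is a family of contact embeddings into $T^*\mathbb R^{m+l}$, defined over all of $B$, which equals $\phi_b\oplus0$ near $A$.*

*Proof.* Choose a smooth embedding $x:V\to\mathbb R^l$. Let $\eta(v)$ be the unique vector tangent to $x(V)$ at $x(v)$ with $\eta(v)\cdot dx_v=\alpha_v$. Put $\psi=(x,\eta)$.

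Choose a smooth function $t(b)\in[0,\pi/2]$ that is $0$ near $A$ and is $\pi/2$ outside a compact subset of the region where $\phi_b$ is given. Set

$$\phi'_b=(\cos t(b)\cdot\phi_b,\ \sin t(b)\cdot\psi).$$

The scalars multiply both base and fibre coordinates, and the first entry is read as $0$ where $\phi_b$ is not given. For each $b$,

$$(\phi'_b)^*\theta=(\cos^2t+\sin^2t)\,\alpha=\alpha.$$

If $t(b)=0$, then $\phi'_b$ is the embedding $\phi_b\oplus0$. If $t(b)>0$, its projection to the base $\mathbb R^l$ is already an embedding. ∎

**Lemma 2 (thickenings).** *Let $(\phi_b,\sigma_b)$ be a family over $B$, with a family of thickenings given for $b$ near $A$. Then there is a family of thickenings over $B$ that agrees with the given one near $A$.*

*Proof.* Call $e$ an *approximate thickening* if $e=\phi+u+O_2$ and its error $\delta=e^*\theta-\pi^*\alpha$ is $O_2$.

*Step 1: a formula for an approximate thickening.* With $\phi=(x,\eta)$ and $u=(q,p)$, put

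$$e=(x+q+c,\ \eta+p),\qquad c=-\tfrac12(p\cdot q)\,\eta/|\eta|^2 .$$

By (3), $p\cdot dx+\eta\cdot dq=p\cdot dx-q\cdot d\eta=0$. Also $(\eta+p)\cdot dc=-\frac12d(p\cdot q)+O_2$. Hence

$$\delta=\tfrac12(p\cdot dq-q\cdot dp)+O_2=\tfrac12\,\omega(u,du)+O_2 .$$

Write $u=\sum u_is_i$ in a local frame of $\sigma$. Then $\omega(u,du)=\sum u_i\,\omega(s_i,s_k)\,du_k+O_2$. The sum vanishes because $\sigma$ is Lagrangian, so $\delta=O_2$.

*Step 2: approximate thickenings form a convex set.* For a constant $s$,

$$\big((1-s)e+se'\big)^*\theta=(1-s)\,e^*\theta+s\,e'^*\theta-s(1-s)\,(e'-e)^*\theta,$$

and $e'-e=O_2$. So a cutoff function of $b$ joins the given thickenings to those of Step 1. We obtain approximate thickenings over $B$ that are the given ones near $A$.

*Step 3: removing the error.* Regard $r\delta$ as a form on the cone of $e$, and put $\gamma=\rho^*(r\delta)$. This form is homogeneous of degree one, kills the Euler field $R=\eta\cdot\partial_\eta$, and vanishes to second order along the cone of $\phi$.

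Put $\theta_s=\theta-s\gamma$ for $s\in[0,1]$. Then $\iota_Rd\theta_s=\theta_s$, and $d\theta_s$ is nondegenerate near the cone of $\phi$. Define $X_s$ by $\iota_{X_s}d\theta_s=\gamma$. Since $\theta_s(X_s)=-\gamma(R)=0$, we have

$$L_{X_s}\theta_s=\gamma=-\partial_s\theta_s .$$

So the flow $G_s$ of $X_s$ satisfies $G_s^*\theta_s=\theta$.

The field $X_s$ commutes with fibre dilations and vanishes to second order along the cone of $\phi$. Therefore $G_1$ is defined near that cone and is the identity to first order along it. Finally,

$$(G_1^{-1}\circ e)^*\theta=e^*\theta_1=e^*\theta-\delta=\pi^*\alpha .$$

Thus $G_1^{-1}\circ e$ is a thickening. It depends smoothly on $b$, and it equals $e$ for those $b$ where $\delta=0$. ∎

The next lemma uses the following special case of [GKS], which is proved in the appendix.

> **(Q)** If $\Phi$ is the time-one map of a compactly supported contact isotopy of $S^*\mathbb R^m$, there is an autoequivalence $T$ of $D(\mathbb R^m)$ with $ss(TF)=\Phi(ss(F))$ for all $F$.

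**Lemma 3 (isotopies).** *Let $e_t$, $t\in[0,1]$, be a family of exact embeddings of $(E,\beta)$ in $T^*\mathbb R^m$. Let $K\subset Z\subset E$, with $K$ compact and $Z$ closed. Then the sheaves $(e_t|_K)^{-1}\mu sh_{e_t(Z)}$ for $t=0$ and $t=1$ are equivalent.*

*Proof.* Write $\hat e_t=(\bar x,\bar\eta)$ and $\partial_t\hat e_t=(\dot x,\dot\eta)$. Differentiating $\bar\eta\cdot d\bar x=r\beta$ in $t$ gives

$$\dot\eta\cdot d\bar x+\bar\eta\cdot d\dot x=0. \tag{5}$$

For each $t$, regard these four functions as functions on the cone of $e_t$, and extend them to a conic neighbourhood by $\rho$. Identity (5) persists under this pullback. Define

$$H_t=\eta\cdot\dot x-\dot\eta\cdot(x-\bar x).$$

This function is homogeneous of degree one. At points of the cone we have $x=\bar x$ and $\eta=\bar\eta$, so (5) gives $dH_t=\dot x\cdot d\eta-\dot\eta\cdot dx$. Thus the curves $t\mapsto\hat e_t(w,r)$ solve Hamilton's equations for $H_t$.

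Multiply $H_t$ by a compactly supported cutoff function on $[0,1]\times S^*\mathbb R^m$ that equals $1$ near the track of $K$. The resulting flow is a compactly supported contact isotopy $\Phi_t$ with $\Phi_t\circ e_0=e_t$ near $K$.

So $\Phi_1$ carries the germ of $e_0(Z)$ along $e_0(K)$ to the germ of $e_1(Z)$ along $e_1(K)$. The functor $T$ of (Q) identifies the corresponding presheaves (2), hence their sheafifications. ∎

Now let $f:M'\to M$ be a submersion. Put $P=M'\times_MS^*M\subset S^*M'$, with projection $g:P\to S^*M$. For $z\in S^*M$, let $D(M;z)$ be the quotient of $D(M)$ by the sheaves $F$ with $z\notin ss(F)$. We use three facts from [KS].

- **(P1)** $ss(f^{-1}F)=g^{-1}ss(F)$ [KS, Prop. 5.4.5].
- **(P2)** Morphisms in $D(M;z)$ are computed by the stalk $\mu hom(F,G)_z$ [KS, Thm. 6.1.2]. Pullback identifies $g^{-1}\mu hom(F,G)$ with $\mu hom(f^{-1}F,f^{-1}G)|_P$ [KS, §4.4].
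- **(P3)** If $ss(G)\subset P$ near $z'\in P$, then $G\simeq f^{-1}F$ in $D(M';z')$ for some $F$ [KS, Prop. 6.6.2].

**Lemma 4 (stabilization).** *Pullback by $f$ induces an equivalence $g^{-1}\mu sh_Z\simeq\mu sh_{g^{-1}Z}|_P$. In particular, stabilizing a thickening $e$ does not change $\mu(e)$.*

*Proof.* For $\Omega'\subset S^*M'$ open, the set $g(\Omega'\cap P)$ is open. By (P1), $f^{-1}$ maps the value of (2) for $Z$ on $g(\Omega'\cap P)$ to its value for $g^{-1}Z$ on $\Omega'$. Sheafifying defines the functor.

Manifolds have finite covering dimension, so we can check that it is an equivalence on stalks [HTT, §7.2]. The stalk of $\mu sh_Z$ at $z$ is the full subcategory of $D(M;z)$ on the sheaves with $ss(F)\subset Z$ near $z$. Full faithfulness is therefore (P2).

By (P3), any object of the target stalk at $z'$ has the form $f^{-1}F$. By (P1) and the openness of $g$, we have $ss(F)\subset Z$ near $g(z')$. This proves essential surjectivity.

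For the last assertion, take $f$ to be the projection $\mathbb R^m\times\mathbb R^n\to\mathbb R^m$. ∎

## 4. Proof of the theorem

**Part (a)** is Lemmas 1 and 2 with $A=\emptyset$.

**Part (b).** By Lemma 4 we may stabilize freely, so assume $m_0=m_1$. Take $B=[0,1]$ and $A=\{0,1\}$, and extend the given data constantly near the two ends.

Lemma 1 gives a path $\phi_t$ from $\phi_0$ to $\phi_1$. By the hypothesis and $(*)$, there is a path of Lagrangian subbundles $\sigma_t\subset\nu_{\phi_t}$ from $\sigma_0$ to $\sigma_1$. We take it smooth and constant near the ends. Lemma 2 then gives a path of thickenings $e_t$ from $e_0$ to $e_1$.

Identify the vector bundles $\sigma_t$ over $V$ with a single bundle $E$. The $e_t$ become exact embeddings of $(E,\pi^*\alpha)$. Lemma 3, with $Z=\pi^{-1}\Lambda$ and $K=\Lambda$, gives $\mu(e_0)\simeq\mu(e_1)$. ∎

**Part (c) and higher homotopies.** We prove two statements for cubes $B=[0,1]^d$ of every dimension.

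*Filling.* Suppose a family $(\phi_b,\sigma_b,e_b)$ is given near $\partial B$, together with an extension of its stable polarization over $B$. Then, after stabilization, the family extends over $B$ and realizes the given extension up to homotopy relative to $\partial B$.

Indeed, Lemma 1 extends $\phi_b$, property $(*)$ extends $\sigma_b$, and Lemma 2 extends $e_b$. In this sense the choices made beyond the stable polarization are contractible.

*Transport.* A family $e_b$ over $B$ determines, without further choices, a sheaf of categories $\mathcal M$ on $\Lambda\times B$ that is pulled back from $\Lambda$.

To construct it, identify all the $\sigma_b$ with one bundle $E$ and form the movie

$$\tilde e(w,b)=\big(e_b(w);\ b,\ -\theta(\partial_be_b(w))\big)\in T^*\mathbb R^m\times T^*\mathbb R^d,$$

for $b$ in a convex open neighbourhood $B^+$ of $B$. The last coordinate is the unique one for which $\tilde e^*\theta=\pi^*\alpha$. So $\tilde e$ is an exact embedding, and it does not depend on the identification with $E$. Put

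$$\mathcal M=(\tilde e|_{\Lambda\times B})^{-1}\mu sh_{\tilde e(\pi^{-1}\Lambda\times B^+)} .$$

The movies of the families $b\mapsto e_{sb}$, $s\in[0,1]$, join $\tilde e$ to the stabilization of $e_0$. Lemmas 3 and 4 therefore give $\mathcal M\simeq\mathrm{pr}^{-1}\mu(e_0)$, where $\mathrm{pr}:\Lambda\times B\to\Lambda$ is the projection. This proves the transport statement.

By homotopy invariance, $\mathrm{pr}^{-1}$ is fully faithful [HA, §A.2]. Hence for each face $B'$ of $B$, the restriction

$$\mathrm{pr}_*\mathcal M\longrightarrow\mathrm{pr}_*(\mathcal M|_{\Lambda\times B'}) \tag{6}$$

is an equivalence. We take families to be constant in the normal directions near each face. Lemma 4 then identifies $\mathcal M|_{\Lambda\times B'}$ with the sheaf attached to the family over $B'$. These identifications are induced by pullback along projections, so they are compatible with each other and with stabilization.

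For $d=1$ we obtain an equivalence

$$\mu(e_0)\xleftarrow{\ \sim\ }\mathrm{pr}_*\mathcal M\xrightarrow{\ \sim\ }\mu(e_1)$$

that depends only on the path $e_t$. For a constant path it is the identity.

Now suppose two paths from $e_0$ to $e_1$ realize the same class of homotopies of stable polarizations. By filling, they are opposite sides of a square whose other two sides are constant. The equivalences (6) for this square identify the equivalences given by the two paths. This proves (c). Higher cubes give the higher coherences, since the restrictions (6) form a commutative diagram over the poset of faces. ∎

**Remark (other cosphere bundles).** Nothing is lost by working in $S^*\mathbb R^m$. Given a thickening in $S^*M$, embed $M$ in some $\mathbb R^m$ and let $f:M'\to M$ be a tubular neighbourhood. The preimage of the thickening under $g$ is a thickening in $S^*\mathbb R^m$. By Lemma 4 it defines the same sheaf on $\Lambda$.

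## Appendix: proof of (Q)

We use the following basic facts ([KS, §§5.3–5.4], recalled in [GKS, §1]).

- If $U$ is open with smooth boundary, then $ss(\mathbf k_U)$ is the outward conormal of $\partial U$, and $ss(\mathbf k_{\overline U})$ is the inward conormal.
- A sheaf with empty $ss$ is locally constant.
- Suppose the support of a kernel $\mathcal K$ is proper over both factors, and every nonzero covector in $SS(\mathcal K)$ has both components nonzero. Then $SS(\mathcal K\circ\mathcal L)\subset SS(\mathcal K)\circ SS(\mathcal L)$ for every $\mathcal L$. Here microsupports are composed as relations, after changing the sign of the source covector.

The contactomorphisms that admit an autoequivalence $T$ as in (Q) form a group. Subdividing the isotopy writes $\Phi$ as a product of contactomorphisms $\chi$ that are supported in a fixed compact set and are as $C^1$-close to the identity as we wish.

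Let $\Gamma(x,\eta)=(x+\eta,\eta)$, for $|\eta|=1$, be the time-one geodesic flow. Since $\chi=\Gamma^{-1}\circ(\Gamma\circ\chi)$, it suffices to treat $\Psi=\Gamma\circ\chi$, including the case $\chi=\mathrm{id}$.

Write $\Psi(x,\eta)=(y,\eta')$. The map $(x,\eta)\mapsto(y,x)$ is a compactly supported $C^1$-small perturbation of an embedding onto $\{|y-x|=1\}$. Its image therefore bounds an open neighbourhood $U\subset\{|y-x|<2\}$ of the diagonal. Both projections $U\to\mathbb R^m$ are trivial bundles of star-shaped open balls.

Because $\Psi$ is contact, $\eta'\cdot dy-h\,\eta\cdot dx$ vanishes on $T\partial U$ for some function $h>0$. This conormal points outward, as it does for $\Gamma$. So $\mathcal K=\mathbf k_U$ has microsupport the graph of $\Psi$, away from the zero section. Likewise the transpose $\mathcal K'$ of $\mathbf k_{\overline U}[m]$ has microsupport the graph of $\Psi^{-1}$.

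By the composition estimate, $ss(\mathcal K'\circ\mathcal K)$ lies over the diagonal. Thus $\mathcal K'\circ\mathcal K$ is locally constant off the diagonal. It vanishes where $|x-x'|>4$, so it vanishes everywhere off the diagonal. By base change, its restriction to the diagonal is

$$\mathrm{pr}_!(\mathbf k_{\overline U}\otimes\mathbf k_U)[m]=\mathrm{pr}_!\mathbf k_U[m]\simeq\mathbf k_{\mathbb R^m}.$$

So $\mathcal K'\circ\mathcal K$ is the identity kernel. The same argument applies to $\mathcal K\circ\mathcal K'$.

Hence $T=\mathcal K\circ(-)$ is an equivalence. The composition estimate for $\mathcal K$ gives $ss(TF)\subset\Psi(ss(F))$, and the estimate for $\mathcal K'$ gives the reverse inclusion. ∎
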